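\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Db}{\mathbb D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Fc}{\mathcal F}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}

\begin{document}
\title{Holes of planar random walk at all scales:\\ counting, fluctuations and natural parametrization}
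\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an $n$-step planar simple random walk has about $\pi n/(A\log^2(n/A))$ holes of area at least $A$, throughout the range $1\ll A\ll n$. In particular, the exponent $5/3$ that Mandelbrot observed for small holes is not an asymptotic exponent. We also identify the fluctuations of this count, count holes by perimeter, and show that hole boundaries converge to $\mathrm{SLE}_{8/3}$ loops under natural parametrization.
\end{abstract}

\section{Introduction}\label{sec:intro}
The bounded components of the complement of a planar path are called its \emph{holes}. The size distribution of Brownian holes was discussed by Mandelbrot \cite{M82}. Mountford \cite{Mo89} and Le Gall \cite{LG91} proved that a standard Brownian motion run for unit time has about $2\pi/(u\log^2u)$ holes of area at least $u$, as $u\to0$. Werner \cite{W94} found a law of large numbers for their shapes, and later constructed the measure on $\mathrm{SLE}_{8/3}$ loops that describes Brownian boundaries \cite{W08}.

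Less is known for the random walk. Simulations led Mandelbrot to propose two regimes: the number of holes of linear size at least $r$ should decay like $r^{-2}$ for large holes, but like $r^{-5/3}$ for small ones (see \cite{B08}). Bene\v s \cite{B08} confirmed the first regime by strong approximation, for areas at least $n^{1-\delta}$ with $\delta$ small, and left the smaller holes open. At the other extreme, van Wijland, Caser and Hilhorst \cite{WCH97} used generating functions to derive the mean and the fluctuations of counts of fixed lattice patterns. The recent works \cite{G26a,G26b,SL26} concern Brownian holes and holes of the Wiener sausage. To our knowledge, no earlier result covers the areas between the lattice scale and $n^{1-\delta}$, or counts growing holes by perimeter.

Here we treat all scales. Our approach is modeled on that of Gao, Li, Liu, Liu and Shiraishi \cite{GLLLS25} for the random walk frontier. Following the $L^2$ method of \cite{GPS13}, they compare a lattice count with a mesoscopic quantity that passes to the Brownian limit. They then combine convergence of occupation measures with convergence of unparametrized curves. We adapt both steps to holes, and we use their theorem on the frontier as an input.

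Section \ref{sec:count} presents the counting results, and Section \ref{sec:np} the result on the shape of holes.

\subsection{Counting holes}\label{sec:count}
Let $S$ be a simple random walk on $\Zb^2$, and let $S[0,n]$ be the union of the edges it traverses up to time $n$. A hole of area $1$ can never be entered again, and we disregard these. Write $\Hc_n$ for the set of holes of $S[0,n]$ of area at least $2$. For a hole $H$, let $|H|$ be its area, $d(H)$ its diameter and $p(H)=\#(\partial H\cap\Zb^2)$ its perimeter. Set
\[
N_n(A):=\#\{H\in\Hc_n:|H|\ge A\},\qquad P_n(L):=\#\{H\in\Hc_n:p(H)\ge L\}.
\]
A second notion of hole, also studied in \cite{B08}, is a finite nearest-neighbor component of the set of unvisited sites. We call it an \emph{island}, and let $I_n(A)$ count the islands with at least $A$ sites.

\begin{thm}\label{thm:count}
There is a constant $c_2\in(0,\infty)$ such that the following limits hold in $L^1$.
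\begin{itemize}
\item[(i)] If $A\to\infty$ and $n/A\to\infty$, then
\[
\frac{A\log^2(n/A)}{n}\,N_n(A)\to\pi\qquad\text{and}\qquad\frac{A\log^2(n/A)}{n}\,I_n(A)\to\pi .
\]
\item[(ii)] If $L\to\infty$ and $n/L^{3/2}\to\infty$, then
\[
\frac{L^{3/2}\log^2(n/L^{3/2})}{n}\,P_n(L)\to c_2 .
\]
\end{itemize}
\end{thm}

No rate is imposed on $A$ or $L$. Bounded holes are covered by the next result, in which a \emph{shape} is a hole of area at least $2$ modulo translations.

\begin{thm}\label{thm:lattice}
There is a finite measure $\Lambda_{\rm lat}$ on shapes such that
\[
\sum_h\Eb\Big|\frac{\log^2n}{n}\,\#\{H\in\Hc_n\text{ of shape }h\}-\Lambda_{\rm lat}(h)\Big|\to0 .
\]
Its tails satisfy $\Lambda_{\rm lat}(|H|\ge A)\sim\pi/A$ and $\Lambda_{\rm lat}(p(H)\ge L)\sim c_2L^{-3/2}$.
\end{thm}

In terms of $r=\sqrt A$, the exponent is therefore $2$ at every intermediate scale, and also in the tail of the limiting law of a typical hole. The logarithmic factor lowers the local slope to $2-4/\log(n/A)$, which may account for the simulations.

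Let $B$ be the Brownian limit of $S(n\,\cdot)/\sqrt n$, and let $\widetilde\alpha$ be its renormalized self-intersection local time on $\{0\le s<t\le1\}$; see \eqref{eq:silt}. This one variable governs the fluctuations at all scales.

\begin{thm}\label{thm:fluct}
Let $A=A_n\ge2$ satisfy $n/A\to\infty$. Jointly with the convergence of the walk to $B$,
\[
\log(n/A)\Big(\frac{N_n(A)}{\Eb N_n(A)}-1\Big)\to-2\pi\widetilde\alpha\qquad\text{in law.}
\]
\end{thm}

For Theorems \ref{thm:count} and \ref{thm:lattice}, we show that most holes of size $r$ are created within a block of $Mr^2$ steps, with $M$ large, and are avoided by the rest of the walk. Testing this avoidance in a finite time window, as in \cite{DE51}, gives concentration. Theorem \ref{thm:fluct} uses the dyadic scheme that Le Gall \cite{LG86} applied to the range. The interaction between two halves of the walk is identified by an $L^2$ comparison with mesoscopic disks.

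\subsection{Convergence under natural parametrization}\label{sec:np}
Let $\Lc$ be the space of continuous loops $\gamma$ with duration $t_\gamma>0$, modulo time shifts and translations. Its metric is
\[
|t_\gamma-t_{\gamma'}|+\inf_{u\in\mathbb R,\,z\in\Cb}\ \sup_s\big|\gamma(st_\gamma)-\gamma'((s+u)t_{\gamma'})-z\big| .
\]
The boundary of $H\in\Hc_n$, traced with $H$ on the left, is a closed lattice path. Let $\gamma_H^r$ be this path scaled by $1/r$. A step from a site that the path visits $j$ times takes time $c_1r^{-4/3}/j$, where $c_1$ is the constant in Theorem \ref{thm:input}. Thus $\gamma^r_H$ has duration $c_1r^{-4/3}p(H)$.

Let $\mu$ be Werner's $\mathrm{SLE}_{8/3}$ loop measure. We normalize it so that the loops surrounding $\{|z|\le1\}$ but not $\{|z|\le e\}$ have mass $1$. By translation invariance, $\mu$ is the product of Lebesgue measure and a measure $\mu^\sharp$ on loops modulo translations. We orient these loops counterclockwise and parametrize them by $4/3$-Minkowski content.

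\begin{thm}\label{thm:np}
Let $\Phi:\Lc\to\mathbb R$ be bounded and continuous, and vanish on all loops of sufficiently small diameter. If $r\to\infty$ and $n/r^2\to\infty$, then
\[
\frac{r^2\log^2(n/r^2)}{n}\sum_{H\in\Hc_n}\Phi(\gamma^r_H)\to2\pi\mu^\sharp(\Phi)\qquad\text{in }L^1 .
\]
Moreover, $c_2=2\pi\mu^\sharp(t_\gamma\ge c_1)$.
\end{thm}

The link with \cite{GLLLS25} is that the boundary of a hole is covered by the frontiers of short pieces of the path, and agrees with one of them near almost every point.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and lists the results we use. Section \ref{sec:disks} introduces hole disks and bounds their moments. Section \ref{sec:scales} compares a long walk with one block and deduces the convergence in Theorem \ref{thm:lattice}. Section \ref{sec:limit} passes to the Brownian limit and completes the proofs of Theorems \ref{thm:count}, \ref{thm:lattice} and \ref{thm:np}. Section \ref{sec:fluct} proves Theorem \ref{thm:fluct}. Three random walk lemmas are proved in the appendices.

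\section{Notation and Preliminaries}\label{sec:prelim}
\subsection{Notation}
\paragraph{Conventions.}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if also $b\lesssim a$. When a cutoff $\lambda$ has been fixed, constants may depend on it, except in bounds that display $\lambda$. The $L^2(\Pb)$ norm is $\|\cdot\|_2$. We put $\log_+=\max(\log,0)$ and
\[
\ell(n,r):=\log(e+n/r^2).
\]

\paragraph{Sets.}
The open unit disk is $\Db$, and $D(x,\rho)$ is the closed disk of center $x$ and radius $\rho$. The frontier $\fr(K)$ of a compact set $K$ is the boundary of the unbounded component of $\Cb\setminus K$. A \emph{lattice continuum} is a nonempty finite connected union of closed lattice edges. Every $H\in\Hc_n$ is simply connected, $\partial H$ is a lattice continuum, and $d(H)>\max(2,|H|^{1/2})$.

\paragraph{Paths.}
We interpolate $S$ linearly and write $(\Fc_k)$ for its filtration. Let $T_K$ be the first integer time at which $S\in K$. The Brownian motion $B$ has transition density $q_t(z)=(\pi t)^{-1}e^{-|z|^2/t}$.

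\subsection{Preliminaries}
\paragraph{Escape and hitting probabilities.}
We need two classical estimates in a form that is uniform in the target. They are proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:escape}
Fix $\lambda\ge1$. Let $r\ge1$, let $K$ be a lattice continuum with $r/\lambda\le\diam K\le\lambda r$, and put $a=\log_+(\dist(z,K)^2/r^2)$. Then $\Pb^z(T_K>t)\lesssim(1+a)/\ell(t,r)$. For each $a_0$ there is $t_0=t_0(a_0,\lambda)$ such that
\[
\big|\ell(t,r)\,\Pb^z(T_K>t)-a\big|\le C_\lambda\qquad\text{if }a\le a_0\text{ and }t\ge t_0r^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:hit}
Let $K\ni x$ be a lattice continuum of diameter $d$. Then
\[
\ell(n,d)\,\Pb(T_K\le n)\lesssim1+\log_+\frac{\sqrt n}{|x|+d}.
\]
If $d/\sqrt n\to0$ and $x/\sqrt n\to x_0\ne0$, then $\ell(n,d)\Pb(T_K\le tn)\to\pi\int_0^tq_s(x_0)\,ds$ for each $t>0$. Finally, for $\rho\ge8$ and $n\ge\rho^2$,
\begin{equation}\label{eq:sausage}
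\sum_{x\in\Zb^2}\Pb(T_{D(x,\rho)}\le n)\lesssim n/\ell(n,\rho).
\end{equation}
\end{lemma}

\paragraph{The frontier.}
Let $F(\omega)$ be the number of sites on the frontier of a lattice path $\omega$. Let $F^*(\omega)$ be the maximum of $F$ over initial segments of $\omega$. Appendix \ref{app:B} derives the following bound from the two-arm disconnection estimate.

\begin{lemma}\label{lem:frontier}
If $\rho\ge1$ and $\tau$ is the exit time of $D(0,\rho)$, then $\|F^*(S[0,\tau])\|_2\lesssim\rho^{4/3}$.
\end{lemma}

\begin{thm}[{\cite[Theorem 1.2 and Section 5.2]{GLLLS25}}]\label{thm:input}
There is $c_1>0$ with the following property. Stop $S$ when it leaves the disk of radius $e^k$, scale it by $e^{-k}$, and put mass $c_1e^{-4k/3}$ on each site of its frontier. As $k\to\infty$, the path and the measure converge jointly in law to Brownian motion stopped on $\partial\Db$ and the $4/3$-Minkowski content measure $\nu$ of its frontier.
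\end{thm}

The measure $\nu$ has no atoms and charges every subarc of the frontier curve. Its mean is absolutely continuous, and its two-point function is $O(|z-w|^{-2/3})$ locally in $\Db\setminus\{0\}$; see \cite{GLLLS25,LR15}. In particular, $\nu$ does not charge sets of dimension less than $1$. A multiple point of the frontier curve disconnects the trace, so it is a Brownian cut point or a Brownian double point on the frontier. These two sets have dimensions $3/4$ and $(1+\sqrt{97})/24$ \cite{LSW01,KM10}. Hence the frontier curve visits $\nu$-almost every point only once.

\paragraph{Conformal maps.}
Closed sets $E_k$ are \emph{uniformly locally connected} if for each $\eps>0$ there is $\delta>0$ such that, for all $k$, points of $E_k$ within distance $\delta$ are joined by a continuum in $E_k$ of diameter less than $\eps$. Suppose that conformal maps $\varphi_k$ of $\Db$ onto uniformly bounded domains converge locally uniformly to a conformal map. If the complements of the domains are uniformly locally connected, then the convergence is uniform on $\ol\Db$ \cite[Corollary 2.4]{P92}.

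\paragraph{Logarithmic capacity.}
Let $0\in K\subset K'$ be nondegenerate continua. The restriction formula and inversion invariance of $\mu$ \cite{W08} give
\begin{equation}\label{eq:werner}
\mu(\gamma\text{ surrounds }K\text{ but not }K')=\log(\cp K'/\cp K).
\end{equation}
Spitzer's two-term expansion of the mean area of the Wiener sausage \cite{S64}, applied to $K'$ and $K$, gives
\begin{equation}\label{eq:spitzer}
\lim_{M\to\infty}\frac{\log^2M}{M}\int_\Cb\Pb\big(B[0,M]\text{ meets }x+K'\text{ but not }x+K\big)\,dx=2\pi\log\frac{\cp K'}{\cp K}.
\end{equation}

\paragraph{Intersection local time.}
Fix a continuous radial probability density $f$ supported in $\Db$, and set $f_\eps=\eps^{-2}f(\cdot/\eps)$. For an interval $J$ with halves $J^-$ and $J^+$, the following limit and series converge in $L^2$ \cite[Chapter VIII]{LG92}:
\begin{equation}\label{eq:silt}
\alpha_J:=\lim_{\eps\to0}\int_{J^-}\int_{J^+}f_\eps(B_t-B_s)\,dt\,ds,\qquad
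\widetilde\alpha:=\sum_{k\ge0}\ \sum_{J}(\alpha_J-\Eb\alpha_J).
\end{equation}
The inner sum runs over the dyadic subintervals of $[0,1]$ of length $2^{-k}$.

\section{Hole disks and moment estimates}\label{sec:disks}
This section bounds the number of holes through a local event, which plays the role of the frontier disks of \cite{GLLLS25}. Fix $\rho\ge8$ and write $D_x=D(x,\rho)$ for $x\in\Zb^2$. For a finite lattice path $\omega$, a component of $\Cb\setminus\omega$ is \emph{large} if its diameter exceeds $\rho/4$. This includes the unbounded component.

\begin{defi}[Hole disk]
We call $D_x$ a hole disk for $\omega$ if $\omega$ visits a site of $D_x$ and the closure of a large component meets $D_x$. In that case, $\xi_x(\omega)$ is the least number of subpaths of diameter at most $\rho/40$ that cover all the integer times at which $\omega$ is in $D_x$. Otherwise $\xi_x(\omega)=0$.
\end{defi}

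A subpath may be a single site. A hole disk for $\omega$ is also one for each subpath that visits it. Therefore
\begin{equation}\label{eq:subadd}
\xi_x(\omega\oplus\omega')\le\xi_x(\omega)+\xi_x(\omega'),
\end{equation}
where $\oplus$ is concatenation. Let $v_x(\omega)$ be $\rho^{-4/3}$ times the number of sites of $D_x$ on the boundary of a large component. Both $\xi_x$ and $v_x$ are invariant under time reversal. A large hole $H$ is \emph{attached} to $x$ if some site of $\partial H$ is at distance less than $\rho/2$ from $x$.

\begin{lemma}\label{lem:attach}
Each large hole is attached to at least $c\rho^2$ sites, and at most $C\xi_x$ holes are attached to $x$. If $H$ is attached to $x$ and $d(H)\le\rho/2$, then $\ol H\subset D_x$.
\end{lemma}
\begin{proof}
Only the bound $C\xi_x$ needs an argument. We may assume that some hole is attached to $x$, so that $\xi_x\ge1$, and that $\rho\ge1000$. Cover $D(x,\rho/2)$ by boundedly many disks $D(y,\rho/20)$ centered in it. Each attached hole crosses one of the annuli $\{\rho/20\le|z-y|\le\rho/8\}$.

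Suppose that $k\ge2$ holes cross the same annulus, and choose a simple crossing arc in each. These arcs cut the annulus into $k$ sectors. Each sector contains an arc of the middle circle joining its two sides. This arc meets $\omega$, because the sides lie in different holes. We obtain $k$ points, each on an edge of $\omega$ with endpoints in $D_x$. A connected subset of $\omega$ of diameter at most $\rho/40+2$ through one of these points cannot leave the annulus, so it stays in one sector. Hence $k\le\xi_x$.
\end{proof}

Now take $\omega=S[0,n]$. For $b\ge10$, call a hole disk \emph{$b$-slow} if it is visited at two times more than $b\rho^2$ apart. Call it \emph{$b$-exposed} if it meets a component of diameter greater than $b\rho$.

\begin{prop}\label{prop:disks}
Let $n\ge\rho^2$ and $\ell=\ell(n,\rho)$. The following bounds are uniform in $\rho\ge8$:
\begin{gather}
\Eb\big[\xi_x^2+v_x^2\,\big|\,\Fc_{T_{D_x}}\big]\lesssim\ind{T_{D_x}\le n},\label{eq:d1}\\
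\sum_x\Eb[\xi_x^2+v_x^2]\lesssim n/\ell^2,\label{eq:d2}\\
\limsup_{n/\rho^2\to\infty}\frac{\ell^2}{n}\sum_x\Pb(D_x\text{ is a $b$-slow or $b$-exposed hole disk})\lesssim\frac1{\log b}.\label{eq:d3}
\end{gather}
\end{prop}
\begin{proof}
Let $\sigma_1=T_{D_x}$. Let $\tau_k$ be the first exit from $D(x,2\rho)$ after $\sigma_k$, and $\sigma_{k+1}$ the next visit to $D_x$. Put $J=\#\{k:\sigma_k\le n\}$. Say that the excursion $S[\sigma_k,\tau_k]$ \emph{shatters} if $D_x$ is not a hole disk for it.

Given $\Fc_{\sigma_k}$, shattering has probability at least a universal $p_0>0$. For bounded $\rho$, the excursion may traverse every edge of $D(x,\rho+3)$. For large $\rho$, the invariance principle lets it follow a curve that draws a grid of mesh $\rho/20$ over $D(x,3\rho/2)$. If $D_x$ is a hole disk for $S[0,n]$, then none of the first $J-1$ excursions shatters.

If $\rho<1000$, put $Z_k=\tau_k-\sigma_k$. Otherwise, cut the $k$th excursion whenever it has moved more than $\rho/100$ from the previous cut, and let $Z_k$ be the sum of $1+\rho^{-4/3}F^*$ over its pieces. The number of pieces has an exponential tail. Lemma \ref{lem:frontier}, the strong Markov property and Minkowski's inequality give $\Eb[Z_k^2\mid\Fc_{\sigma_k}]\lesssim1$.

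A large component lies in the unbounded component of the complement of each piece, where the last piece is stopped at time $n$. Its boundary sites on that piece are thus frontier sites of the piece. Consequently
\begin{equation}\label{eq:master}
\xi_x^2+v_x^2\lesssim\sum_{j\ge1}\ind{J=j}\,\ind{\text{excursions }1,\dots,j-1\text{ do not shatter}}\;j\sum_{k\le j}Z_k^2 .
\end{equation}
The $j$th term has conditional mean $O(j^2(1-p_0)^j)$ given $\Fc_{\sigma_1}$. This proves \eqref{eq:d1}.

Let $s=\lceil\rho\sqrt n\rceil$, and call $x$ \emph{late} if $S$ visits $D(x,2\rho)$ during $[n-s,n]$. Reverse time and use translation invariance of the sum over $x$. By \eqref{eq:d1} and \eqref{eq:sausage}, late sites contribute $O(s)=O(ne^{-\ell/2})$ to the sums in \eqref{eq:d2} and \eqref{eq:d3}.

If $x$ is not late and $J=j\ge1$, then $\tau_j\le n-s$ and $\sigma_{j+1}-\tau_j>s$. By Lemma \ref{lem:escape}, the latter event has conditional probability $O(1/\ell)$ given $\Fc_{\tau_j}$. The $j$th term of \eqref{eq:master} therefore contributes
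\begin{equation}\label{eq:jterm}
O\big(j^2(1-p_0)^j\,\Pb(\sigma_1\le n)/\ell\big).
\end{equation}
Summing with \eqref{eq:sausage} gives \eqref{eq:d2}.

If the disk is also $b$-slow, one of the $2j-1$ intervals between $\sigma_1,\tau_1,\dots,\sigma_j,\tau_j$ is longer than $b\rho^2/(2j)$. For each interval, this has conditional probability $O(j/\log b)$ given its past, by Lemma \ref{lem:escape} or the exit time bound. Thus \eqref{eq:jterm} gains a factor $O(j^2/\log b)$ when we estimate the probability of this event.

If the disk is $b$-exposed, the walk closes no circuit around $D_x$ inside $D(x,b\rho/2)$ during $[\tau_j,\tau_j+s]$. After $\tau_j$, it leaves $D(x,b\rho/3)$ within $s/2$ steps, except with probability $O(b^2\rho^2/s)=o(1/\ell)$. It does so without closing such a circuit with probability $O(b^{-c})$, as each dyadic annulus offers a positive chance of a circuit. It then avoids $D_x$ for $s/2$ more steps with probability $O(\log b/\ell)$. So \eqref{eq:jterm} gains a factor $O(b^{-c}\log b)+o(1)$. This proves \eqref{eq:d3}.
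\end{proof}

We say that $H$ is \emph{of class $\rho$} if $\rho/4<d(H)\le\rho/2$. The classes $\rho=8,16,32,\dots$ partition $\Hc_n$.

\begin{coro}\label{cor:moments}
For $\rho\ge8$ and $n\ge\rho^2$, let $Q$ be the number of large holes of $S[0,n]$. Then
\[
\Eb Q\lesssim\frac{n}{\rho^2\ell(n,\rho)^2},\qquad
\rho^2\|Q\|_2\lesssim\Big\|\sum_x\xi_x\Big\|_2\lesssim n,\qquad
\Eb\sum_{H\text{ of class }\rho}p(H)^2\lesssim\frac{\rho^{2/3}n}{\ell(n,\rho)^2}.
\]
\end{coro}
\begin{proof}
Lemma \ref{lem:attach} gives $Q\lesssim\rho^{-2}\sum_x\xi_x$, so the first bound follows from \eqref{eq:d2}. By \eqref{eq:d1}, $\|\xi_x\|_2\lesssim e^{-c|x|^2/n}$, which gives the second. A site is on the boundary of at most four holes. Hence the sum of $p(H)^2$ over the holes of class $\rho$ attached to $x$ is at most $(4\rho^{4/3}v_x)^2$. Sum over $x$ and apply \eqref{eq:d2}.
\end{proof}

\section{Comparison between scales}\label{sec:scales}
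For $r,\lambda\ge1$, an \emph{$(r,\lambda)$-observable} is a function $\Phi$ from shapes to $[0,1]$ that vanishes unless $r/\lambda\le d(H)\le\lambda r$. Define
\[
X_n(\Phi):=\frac{r^2\ell(n,r)^2}{n}\sum_{H\in\Hc_n}\Phi(H).
\]
For fixed $\lambda$, only boundedly many classes are involved, all with $\rho\asymp r$. Corollary \ref{cor:moments} gives $\Eb X_n(\Phi)\lesssim1$ when $n/r^2$ is large. The next proposition reduces an arbitrarily long walk to one of length comparable to $r^2$.

\begin{prop}\label{prop:scales}
Fix $\lambda$, and write $m=\lceil Mr^2\rceil$. There is a function $\eps_\lambda(M)$, tending to $0$ as $M\to\infty$, such that
\[
\limsup_{n/r^2\to\infty}\Eb\big|X_n(\Phi)-\Eb X_m(\Phi)\big|\le\eps_\lambda(M),
\]
uniformly in $r\ge1$ and in the $(r,\lambda)$-observable $\Phi$.
\end{prop}
\begin{proof}
Put $\ell=\ell(n,r)$, $V=n/(r^2\ell^2)$ and $s=\lceil n/\ell^6\rceil$. We consider only holes with $\Phi(H)>0$. The symbol $o(\cdot)$ refers to the limit $n/r^2\to\infty$ followed by $M\to\infty$.

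\medskip\noindent\textbf{Step 1. Most holes belong to one block.}
For $H\in\Hc_n$, let $t^-$ and $t^+$ be the first and last integer times in $[0,n]$ at which $S\in\ol H$. If $t^+-t^->\sqrt Mr^2$, then $D_x$ is $c\sqrt M$-slow for every site $x$ to which $H$ is attached, with $\rho$ the class of $H$. By Lemma \ref{lem:attach}, \eqref{eq:d2}, \eqref{eq:d3} and Cauchy--Schwarz, the expected number of such holes is $O(V/\sqrt{\log M})$.

Cut time into blocks at the points of $u+m\Zb$. By averaging over $u\in\{0,\dots,m-1\}$, we can fix $u$ so that the expected number of remaining holes for which $[t^-,t^+]$ contains a cut is $O(V/\sqrt M)$. By \eqref{eq:d1}, \eqref{eq:sausage} and time reversal, the expected number with $t^-\le s+m$ or $t^+\ge n-s-m$ is $O((s+m)/r^2)=o(V)$.

Keep only the blocks contained in $[s,n-s]$; there are $(1+o(1))n/m$ of them. A hole $H$ of a block $S[a,a+m]$ \emph{survives} if $S_k\notin\ol H$ for all $k\in[0,a]\cup[a+m,n]$. The surviving holes are exactly those $H\in\Hc_n$ with $a<t^-\le t^+<a+m$. Up to an $L^1$ error $o(V)$, we may therefore sum $\Phi$ over the surviving holes of the blocks.

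\medskip\noindent\textbf{Step 2. The probability of survival.}
For a hole of a block, let $R_-$ and $R_+$ be its distances to the two endpoints of the block. Put $a_\pm=\log_+(R_\pm^2/r^2)$, and call the hole \emph{regular} if $|a_\pm-\log M|\le4\log\log M$ for both signs.

By \eqref{eq:d1}, the expected number of holes of the block with $R_-\le R$ is $O(1+R^2/r^2)$. For $R\ge\sqrt m$, the expected number with $R_-\in[R,2R]$ is $O((R/r)^2e^{-cR^2/m})$. Time reversal gives the same bounds for $R_+$. Use the first bound with $R=r\sqrt M/\log^2M$, and sum the second over dyadic $R\ge r\sqrt M\log^2M$. This yields
\begin{equation}\label{eq:irregular}
\Eb\sum_{H\text{ not regular}}(\log M+a_-+a_+)^2=o(M).
\end{equation}

Given the increments of the block, the future and the reversed past are independent walks, with lengths in $[s,n]$. Note that $\ell(s,r)/\ell\to1$. By Lemma \ref{lem:escape} with $K=\partial H$, the probability of survival is always $O((1+a_-)(1+a_+)/\ell^2)$. For a regular hole it equals
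\begin{equation}\label{eq:survive}
(1+o(1))\log^2M/\ell^2 .
\end{equation}
By \eqref{eq:irregular}, the surviving holes that are not regular number $o(V)$ in expectation. Let $Y_j$ be the sum of $\Phi$ over the surviving regular holes of block $j$. Then \eqref{eq:irregular} and \eqref{eq:survive} give
\begin{equation}\label{eq:Yj}
\Eb Y_j=M\ell^{-2}\big(\Eb X_m(\Phi)+o(1)\big).
\end{equation}

\medskip\noindent\textbf{Step 3. Concentration.}
Define $Y_j'\ge Y_j$ in the same way, but test survival only during the $s$ steps on each side of the block. The estimate \eqref{eq:survive} is unchanged, so $Y_j'$ also satisfies \eqref{eq:Yj}. Thus $\Eb\sum_j(Y_j'-Y_j)=o(V)$.

The variables $Y_i'$ and $Y_j'$ are independent when $|i-j|>2s/m+1$, and $\|Y'_j\|_2\lesssim M$ by Corollary \ref{cor:moments}. Hence
\[
\mathrm{Var}\Big(\sum_jY_j'\Big)\lesssim\frac nm\cdot\frac sm\cdot M^2\lesssim\frac{V^2}{\ell^2}.
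\]
So $V^{-1}\sum_jY_j'$ is within $o(1)$ of $\Eb X_m(\Phi)$ in $L^1$, as required.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:lattice}]
Take $r=1$ and let $\Phi$ be the indicator of a shape $h$. By Proposition \ref{prop:scales}, $\Eb X_m(\Phi)$ is Cauchy, and $X_n(\Phi)$ converges in $L^1$ to its limit, which we call $\Lambda_{\rm lat}(h)$. Finitely many shapes have diameter at most $\lambda$. By Corollary \ref{cor:moments}, the others have total normalized mean $O(\lambda^{-2})$ as $n\to\infty$. Fatou's lemma gives the same bound for their $\Lambda_{\rm lat}$-mass. Now let $\lambda\to\infty$.
\end{proof}

\section{Convergence under natural parametrization}\label{sec:limit}
We first treat the holes of a single block. We then identify their intensity as the block grows, and deduce the main theorems.

\subsection{Holes of one block}
\begin{prop}\label{prop:block}
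Fix $M>0$. Almost surely, the boundary of each hole $H$ of $B[0,M]$ has a parametrization $\gamma_H\in\Lc$ by $4/3$-Minkowski content. Every sequence $r_k\to\infty$ has a subsequence along which the walks $S[0,\lceil Mr_k^2\rceil]$ can be coupled with $B$ so that, almost surely:
\begin{itemize}
\item[(a)] for each Brownian hole $H$ there are holes $H_k$ of the walks with $\gamma^{r_k}_{H_k}\to\gamma_H$, and distinct holes $H$ eventually give distinct $H_k$;
\item[(b)] for each $\eps>0$ and all large $k$, every hole of the walk of diameter at least $\eps r_k$ equals $H_k$ for one of the finitely many $H$ with $\diam H\ge\eps$.
\end{itemize}
\end{prop}
\begin{proof}
Scale space by $1/r_k$ and time by $1/r_k^2$. For each $j\ge1$, choose $\delta_{j,k}\in[e^{-j-1},e^{-j})$ with $\log(\delta_{j,k}r_k)\in\Zb$. Pass to a subsequence along which $\delta_{j,k}\to\delta_j$ for every $j$. Cut the walk at its successive exits from disks of radius $\delta_{j,k}$, each centered at the previous cut, and cut $B$ likewise with radius $\delta_j$. By Theorem \ref{thm:input} and Skorokhod's representation, we may assume that the paths, the cutting times and the frontier measures of all these pieces converge almost surely.

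\medskip\noindent\textbf{Step 1. Convergence modulo parametrization.}
We claim that the traces of the walks are uniformly locally connected, and that so are the traces of any given piece. This is a form of the absence of touchings proved in \cite{VCL16}; we recall the reason.

Take pairs of points on the traces whose distance tends to $0$. We may assume that their times converge to $s\le t$, so that $B_s=B_t$. If $s=t$, the path between them has small diameter. If $s<t$, both are interior times, since the endpoints are almost surely not double points. Choose short disjoint rational intervals $I\ni s$ and $J\ni t$. Immediately after its first visit to $B(I)$ during $J$, the Brownian motion almost surely makes arbitrarily small circuits around the hitting point, which persist under small perturbations. These circuits separate points of $B(I)$. Hence, for large $k$, the parts of the walk in $I$ and in a slight enlargement of $J$ intersect. This proves the claim.

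The complement of any component of the complement of such a trace inherits the property: follow the segment between two nearby points until it meets the trace.

Let $H$ be a Brownian hole, and let $H_k$ be the component for the walk that contains a fixed point of $H$. Hausdorff convergence of the traces gives kernel convergence. By the claim, the normalized Riemann maps $\varphi_k:\Db\to H_k$ converge to $\varphi:\Db\to H$ uniformly on $\ol\Db$. By winding numbers, a fixed point of another hole is eventually outside $H_k$. In the same way, for a piece $P$, the Riemann maps $\psi_k$ onto the exterior domains $\Omega_k$ of the discrete pieces converge uniformly, in the spherical metric, to the Riemann map $\psi$ onto the exterior $\Omega$ of $P$.

\medskip\noindent\textbf{Step 2. There are no other holes.}
The Brownian trace is locally connected, so it has finitely many holes of diameter at least $\eps$. Let $G_k$ be holes of the walks of diameter at least $\eps$. Suppose first that their areas stay bounded below. As the Brownian trace has zero area, a subsequence of the $G_k$ contains a fixed point of some Brownian hole $H$. Then $G_k=H_k$ along it, and $\diam H\ge\eps$.

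Suppose instead that $|G_k|\to0$. Take $a,b\in G_k$ with $|a-b|\ge\eps/2$. Some line perpendicular to $[a,b]$ through its middle third meets $G_k$ in a set of length $o(1)$. As $G_k$ is simply connected, one segment $C$ of this set separates $a$ from $b$ in $G_k$. Join the ends of $C$ by a continuum $E$ in the trace, of diameter $o(1)$. Neither the trace nor $C\cup E$ separates $a$ from $b$, and their intersection $E$ is connected. By Janiszewski's theorem, their union does not separate $a$ from $b$. This contradiction proves (b).

\medskip\noindent\textbf{Step 3. Convergence of occupation measure.}
Let $\beta_k$ put mass $c_1r_k^{-4/3}$ on each site of $\partial H_k$. The point $B_M$ is surrounded by arbitrarily small circuits of the path, so $B_M\notin\ol H$. Fix $j$ with $3\delta_j<\min(\diam H,\dist(B_M,\ol H))$. Then the last, incomplete piece misses $\ol H$, and $H$ lies in the exterior of each complete piece $P$. The same holds for $H_k$ when $k$ is large. Writing $\nu_{P,k}\to\nu_P$ for the frontier measures, we get
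\begin{equation}\label{eq:dom}
\partial H\subset\bigcup_P\fr(P),\qquad\beta_k\le\sum_P\nu_{P,k}.
\end{equation}

Call $z\in\partial H$ \emph{good} if it lies on only one piece $P$ and has only one preimage $\zeta$ under the corresponding map $\psi$. Almost every point of $\partial H$, with respect to $\sum_P\nu_P$, is good. Indeed, the earlier pieces have zero area, while the mean of $\nu_P$ given these pieces is absolutely continuous. The later pieces miss $\nu_P$-almost every point, because points are polar and $\nu_P$ has no atoms. Multiple preimages were dealt with after Theorem \ref{thm:input}.

Let $z$ be good. Choose an open disk $O$ centered at $\zeta$ such that $\psi(\ol O\cap\ol\Db)$ is small and misses the other pieces. Choose an open disk $U$ centered at $z$ whose closure misses $\psi(\ol\Db\setminus O)$ and the other pieces. For large $k$, the connected set $\psi_k(O\cap\Db)$ avoids the whole walk and contains $\Omega_k\cap U$. It also meets $H_k$, so it lies in $H_k$. The same reasoning applies to $B$, and thus
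\begin{equation}\label{eq:local}
H_k\cap U=\Omega_k\cap U\ \text{ for large }k,\qquad H\cap U=\Omega\cap U\subset\psi(O\cap\Db)\subset H.
\end{equation}
In particular, $\beta_k=\nu_{P,k}$ on $U$. Any subsequential limit of $\beta_k$ is carried by $\partial H$, and by \eqref{eq:dom} it is carried by the good points. Therefore
\[
\beta_k\to\beta:=\sum_P\nu_P|_{\partial H}.
\]
The same argument applies with normalized area measures of small neighborhoods in place of $\beta_k$ and $\nu_{P,k}$. It shows that $\beta$ is the Minkowski content measure of $\partial H$.

\medskip\noindent\textbf{Step 4. The parametrization.}
Under $\varphi^{-1}$, connected subsets of $H$ of small diameter have images of small diameter, by Beurling's estimate. Shrinking $O$ in \eqref{eq:local}, we see that a good point has only one preimage under $\varphi$. Hence there is a unique measure $\theta$ on $\partial\Db$ with $\varphi_*\theta=\beta$, and it has no atoms.

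It also charges every arc. By \eqref{eq:dom} and Baire's theorem, any arc contains an open subarc $I$ with $\varphi(I)\subset\fr(P)$ for some $P$. The modulus of $\psi^{-1}\circ\varphi$ tends to $1$ along $I$, so this map extends across $I$ by reflection. Since it is not constant, $\varphi(I)$ contains a subarc of the frontier curve of $P$, which has positive $\nu_P$-mass.

Let $\theta_k$ be the measure on $\partial\Db$ that records the time spent by $\gamma^{r_k}_{H_k}$. The measure $(\varphi_k)_*\theta_k$ is obtained from $\beta_k$ by moving mass a distance at most $1/r_k$. So every subsequential limit of $\theta_k$ is pushed to $\beta$ by $\varphi$, and $\theta_k\to\theta$. The distribution function of $\theta$ is continuous and strictly increasing. The distribution functions of the normalized measures, and their inverses, thus converge uniformly. Composing the inverses with $\varphi_k$ proves (a).
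\end{proof}

\subsection{Identification of the limit}
For $M>1$, define a measure on $\Lc$ by
\[
\Lambda_M:=\frac{\log^2M}{M}\,\Eb\sum_{H\text{ hole of }B[0,M]}\delta_{\gamma_H}.
\]
Let $\Phi:\Lc\to[0,1]$ be continuous and vanish unless $1/\lambda\le\diam\gamma\le\lambda$. Put $\Phi_r(H)=\Phi(\gamma^r_H)$. Proposition \ref{prop:block} and the $L^2$ bound in Corollary \ref{cor:moments} give
\begin{equation}\label{eq:blocklimit}
\lim_{r\to\infty}\Eb X_{\lceil Mr^2\rceil}(\Phi_r)=\frac{\log^2(e+M)}{\log^2M}\,\Lambda_M(\Phi).
\end{equation}
By Proposition \ref{prop:scales}, $\Lambda_M(\Phi)$ is Cauchy as $M\to\infty$, uniformly in such $\Phi$. So $\Lambda_M$ converges to a measure $\Lambda$, in total variation on every set $\{1/\lambda<\diam\gamma<\lambda\}$. Brownian scaling gives
\begin{equation}\label{eq:scaling}
\Lambda(aE)=a^{-2}\Lambda(E),
\end{equation}
where dilation by $a$ multiplies durations by $a^{4/3}$. Write $H(\gamma)$ for the set of points around which $\gamma$ has winding number $1$.

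The next lemma concerns Brownian motion only. Its proof combines Le Gall's use of the Wiener sausage \cite{LG91} with Werner's characterization of $\mu$ \cite{W08}.

\begin{lemma}\label{lem:identify}
We have $\Lambda=2\pi\mu^\sharp$ and $\Lambda(|H(\gamma)|\ge1)=\pi$.
\end{lemma}
\begin{proof}
Let $\Lambda^0=\int\Lambda(d\gamma)\int_{H(\gamma)}\delta_{H(\gamma)-x}\,dx$, a measure on domains containing $0$. In \eqref{eq:spitzer}, restrict to the event that the component containing $x+K$ has diameter less than $\lambda$. By convergence in total variation, this part tends to $\Lambda^0(K\subset H,\,K'\not\subset H,\,\diam H<\lambda)$.

The rest is $O(1/\log\lambda)$, by the bound on exposed disks in \eqref{eq:d3}. Its proof uses only the strong Markov property and hitting and circuit estimates, so it holds for $B$ with the sum over $x$ replaced by an integral. Hence
\[
\Lambda^0(K\subset H,\ K'\not\subset H)=2\pi\log(\cp K'/\cp K).
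\]
The events $\{K\subset H\}$, for continua $K\ni0$, are stable under intersection and generate the $\sigma$-field on domains. Restricting to the sets $\{D(0,1/b)\subset H,\ D(0,b)\not\subset H\}$ of finite mass, we conclude from \eqref{eq:werner} that $\Lambda^0$ is the measure induced by $2\pi\mu$ on the interiors of loops around $0$. Dividing by $|H|$ and forgetting translations gives $\Lambda=2\pi\mu^\sharp$. The parametrizations agree because both are given by Minkowski content.

By \eqref{eq:scaling}, $\Lambda(|H(\gamma)|\ge A)=c/A$ for some $c$, and $\Lambda^0$ is dilation invariant. By Fubini's theorem, $\Lambda^0(1<s(H)\le e)$ is then the same for all positive functionals $s$ that are homogeneous of degree one. It equals $2\pi$ for $s=\dist(0,\partial H)$ and $2c$ for $s=|H|^{1/2}$.
\end{proof}

\begin{prop}\label{prop:general}
Let $\Phi_r$ be $(r,\lambda)$-observables, and let $\Phi:\Lc\to[0,1]$ be a Borel function that vanishes unless $1/\lambda\le\diam\gamma\le\lambda$. Suppose that, for $\gamma$ outside a $\Lambda$-null set $\mathcal N$, we have $\Phi_r(H_r)\to\Phi(\gamma)$ whenever $r\to\infty$ and $\gamma^r_{H_r}\to\gamma$. Then $X_n(\Phi_r)\to\Lambda(\Phi)$ in $L^1$ as $r\to\infty$ and $n/r^2\to\infty$.
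\end{prop}
\begin{proof}
The limit \eqref{eq:blocklimit} now holds up to an error $O(\Lambda_M(\mathcal N\cap\{1/\lambda\le\diam\gamma\le\lambda\}))$. As $M\to\infty$, this error vanishes and $\Lambda_M(\Phi)\to\Lambda(\Phi)$, by convergence in total variation. Proposition \ref{prop:scales} finishes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:count}, \ref{thm:lattice} and \ref{thm:np}}
Put $V=n/(r^2\ell(n,r)^2)$. By Corollary \ref{cor:moments}, the expected number of holes of diameter greater than $\lambda r$ is $O(V/\lambda^2)$ once $n/r^2$ is large. A continuous cutoff in the diameter, Proposition \ref{prop:general} and Lemma \ref{lem:identify} thus give the convergence in Theorem \ref{thm:np}.

By \eqref{eq:scaling} and $\sigma$-finiteness, the level sets of the diameter, the enclosed area and the duration are $\Lambda$-null. Also, $\Lambda$-almost every $\gamma$ is simple and has a trace of zero area. Suppose that $\gamma^r_{H_r}\to\gamma$ for such a loop. By winding numbers, suitable translates of $H_r/r$ eventually contain any given compact subset of $H(\gamma)$, and lie in any given neighborhood of its closure. Hence $|H_r|/r^2\to|H(\gamma)|$. Moreover, one island in $H_r$ has $(|H(\gamma)|+o(1))r^2$ sites, and the others have $o(r^2)$ in total.

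\paragraph{Area.}
Take $r=\sqrt A$ and $\Phi_r(H)=\ind{|H|\ge r^2,\ d(H)\le\lambda r}$. Apply Proposition \ref{prop:general} and let $\lambda\to\infty$. The limit is $\Lambda(|H(\gamma)|\ge1)=\pi$.

\paragraph{Islands.}
Again take $r=\sqrt A$. Each island lies in one component of $\Cb\setminus S[0,n]$. A hole of diameter at most $\lambda r$ contains at most $4\lambda^2$ islands with at least $r^2$ sites. Proposition \ref{prop:general} applies to this number, divided by $4\lambda^2$, and gives the same limit as for the area.

An island with at least $r^2$ sites has at least $cr^2$ sites within distance $r$ of a visited site. Indeed, either all its sites have this property, or it contains a site at distance $r/2+O(1)$ from the visited sites, and hence the lattice disk of radius $r/3$ around that site. If the island lies in a component of diameter greater than $\lambda r$, then these $cr^2$ sites are centers of $\lambda$-exposed hole disks with $\rho=r$. By \eqref{eq:d3}, the expected number of such islands is $O(V/\log\lambda)$. This completes Theorem \ref{thm:count}(i).

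\paragraph{Perimeter.}
Take $r=L^{3/4}$, so that $p(H)\ge L$ means that $\gamma^r_H$ has duration at least $c_1$. By Corollary \ref{cor:moments} and Markov's inequality, the expected number of such holes with $d(H)<r/\lambda$ is, for $\lambda\ge4$, at most
\[
C\sum_{\text{dyadic }\rho\le4r/\lambda}\frac{\rho^{2/3}n}{r^{8/3}\ell(n,\rho)^2}\lesssim\lambda^{-2/3}V.
\]
Proposition \ref{prop:general} handles the diameters in $[r/\lambda,\lambda r]$. Letting $\lambda\to\infty$ gives Theorem \ref{thm:count}(ii) with $c_2=\Lambda(t_\gamma\ge c_1)$. This constant is finite by the two tail bounds. It is positive by \eqref{eq:scaling}, since $\Lambda\ne0$ and durations are positive.

\paragraph{Tails of $\Lambda_{\rm lat}$.}
Theorem \ref{thm:count} holds along every sequence satisfying its hypotheses. We may therefore let $n\to\infty$ first, and then let $A$ or $L$ tend to infinity. Combined with the first assertion of Theorem \ref{thm:lattice}, this gives the second. \qed

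\section{Fluctuations of the number of holes}\label{sec:fluct}
This section proves Theorem \ref{thm:fluct}. We first bound the two-point sums of $\xi$, then compute the interaction between two walks, and finally sum over dyadic scales.

\subsection{Two-point estimates}
Write $g_\rho(x)=1+\log_+(\sqrt n/(|x|+\rho))$ and $G_\rho(x,y)=g_\rho(x)+g_\rho(y)+g_\rho(x-y)$.

\begin{lemma}\label{lem:energy}
Let $8\le\rho\le\sqrt n$, $\ell=\ell(n,\rho)$ and $\xi_x=\xi_x(S[0,n])$. Then
\[
\Eb\sum_{x,y}\xi_x\xi_y\,G_\rho(x,y)^3\lesssim\frac{n^2}{\ell^4},\qquad
\sum_x(\Eb\xi_x)^2\lesssim\frac{n\log(2\ell)}{\ell^4}.
\]
\end{lemma}
\begin{proof}
For bounded $\ell$ this follows from Corollary \ref{cor:moments} and \eqref{eq:d1}. Otherwise let $u=\lceil n/\ell^7\rceil$, and split the walk into blocks $\omega_1,\omega_2,\dots$ with lengths in $[u,2u]$. By \eqref{eq:subadd}, $\xi_x\le\sum_i\xi_x(\omega_i)$. The total mass $\sum_x\xi_x(\omega_i)$ has mean $O(u/\ell^2)$ and $L^2$ norm $O(u)$.

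There are $O(n/u)$ pairs $i\le j$ with $i=1$ or $j\le i+1$. Since $G_\rho\lesssim\ell$, they contribute $O(nu\ell^3)=O(n^2/\ell^4)$ to the first sum.

For any other pair, condition on the increments of $\omega_i$ and $\omega_j$, and measure $x$ and $y$ from the starting points of these blocks. Then $x$ and $y$ each contain a sum of at least $(i-1)u$ independent steps, and $x-y$ contains one of at least $(j-i-1)u$ steps. The bound $\sup_z\Pb(S_k=z)\lesssim1/k$ gives
\[
\sup_z\Eb g_\rho(S_k+z)^3\lesssim(1+\log(n/k))^3,\qquad1\le k\le n .
\]
These logarithms have bounded averages over $i,j$. So these pairs contribute $O((n/u)^2(u/\ell^2)^2)$, which proves the first estimate.

The same conditioning gives $\Eb\xi_x(\omega_i)\lesssim1/(i\ell^2)$ for $i\ge2$. Thus $\Eb\xi_x\le\Eb\xi_x(\omega_1)+O(\log\ell/\ell^2)$. Multiply by $\Eb\xi_x$ and sum, using \eqref{eq:d1} for the first term and \eqref{eq:d2} for the second.
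\end{proof}

\subsection{Interaction between two walks}
From now on, $r=\sqrt A$, $\ell=\ell(n,r)$ and $W=n/(r^2\ell^3)$. Only holes of area at least $A$ are counted. We may take $A$ to be an integer and, by passing to subsequences, assume that it is constant or tends to infinity. By Sections \ref{sec:scales} and \ref{sec:limit},
\begin{equation}\label{eq:cstar}
N_n(A)/(\ell W)\to c_*\in(0,\infty)\qquad\text{in }L^1 .
\end{equation}
For the holes with $d(H)\le\lambda r$ the corresponding limit is a constant $c_\lambda$, and $c_\lambda\uparrow c_*$.

Let $S^1,S^2$ be independent $n$-step walks from $0$. Let $\Delta_1$ count the holes of $S^1$ whose closure meets $S^2$, and define $\Delta_2$ symmetrically. Let $\Delta_0$ count the holes of $S^1\cup S^2$ whose closure meets both walks. With $N$ denoting the number of holes,
\begin{equation}\label{eq:interaction}
N(S^1\cup S^2)-N(S^1)-N(S^2)=\Delta_0-\Delta_1-\Delta_2 .
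\end{equation}

\begin{prop}\label{prop:interaction}
As $n/r^2\to\infty$, we have $\|\Delta_i\|_2\lesssim W$ for $i=0,1,2$, and $\Eb\Delta_0=o(W)$. Suppose that $S^i(n\,\cdot)/\sqrt n\to B^i$ uniformly on $[0,1]$, almost surely. Then, for $i=1,2$,
\[
\frac{\Delta_i}W\to\pi c_*\lim_{\eps\to0}\int_0^1\int_0^1f_\eps(B^2_t-B^1_s)\,ds\,dt\qquad\text{in }L^1 .
\]
\end{prop}
\begin{proof}
\textbf{Step 1. Moment bounds.}
Consider a class $\rho\le\sqrt n$, and write $\xi^i_x=\xi_x(S^i)$. By Lemma \ref{lem:attach} and \eqref{eq:subadd}, its contribution to each $\Delta_i$ is at most a constant times
\[
\rho^{-2}\sum_x\big(\xi_x^1\ind{S^2\text{ visits }D_x}+\xi_x^2\ind{S^1\text{ visits }D_x}\big).
\]
By Lemma \ref{lem:hit} and the strong Markov property, a walk visits both $D_x$ and $D_y$ with probability $O(G_\rho(x,y)^2/\ell(n,\rho)^2)$. Lemma \ref{lem:energy} then bounds the $L^2$ norm of this contribution by
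\[
\frac{Cn}{\rho^2\ell(n,\rho)^3}\lesssim W\Big(\frac r\rho\Big)^2\Big(1+\log\frac\rho r\Big)^3 .
\]
Only classes $\rho\ge2r$ occur. By Corollary \ref{cor:moments}, the holes of diameter greater than $\sqrt n/4$ contribute $O(1)=o(W)$ in $L^2$. So $\|\Delta_i\|_2\lesssim W$, and the holes with $d(H)>\lambda r$ contribute $O(W/\lambda)+o(W)$.

The contribution of class $\rho$ to $\Delta_0$ is at most $C\rho^{-2}\sum_x\xi^1_x\xi^2_x$, because the disks involved are hole disks for both walks. By Lemma \ref{lem:energy}, its mean is $o(W)$ when $\rho/r$ is bounded. Hence $\Eb\Delta_0=o(W)$.

\medskip\noindent\textbf{Step 2. The positions of the holes.}
Fix $\lambda$, and let $\Hc$ be the set of holes of $S^1$ with $d(H)\le\lambda r$. Choose a site $x_H\in\partial H$ by a fixed rule. We claim that, weakly in probability,
\begin{equation}\label{eq:positions}
\frac1{\ell W}\sum_{H\in\Hc}\delta_{x_H/\sqrt n}\to c_\lambda\int_0^1\delta_{B^1_s}\,ds .
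\end{equation}
Halve $S^1$ repeatedly, into $2^j$ parts. By Step 1, $\Hc$ differs from the disjoint union of the corresponding sets for the parts by $O_j(W)=o(\ell W)$ holes in expectation. The normalized mass for each part tends to $c_\lambda2^{-j}$, and it is carried by that part. Letting $j\to\infty$ proves \eqref{eq:positions}.

\medskip\noindent\textbf{Step 3. Comparison with mesoscopic disks.}
For $H\in\Hc$, put
\[
U_H=\ell\,\ind{S^2\text{ hits }\partial H},\qquad
U^\eps_H=\pi\int_0^1f_\eps\Big(\frac{S^2(nt)-x_H}{\sqrt n}\Big)\,dt .
\]
Each is the total mass of a random measure on the time interval $[0,1]$. For $U_H$, this measure is an atom at the rescaled hitting time. We claim that
\begin{equation}\label{eq:L2}
\Eb\Big[\Big(\frac1{\ell W}\sum_{H\in\Hc}(U_H-U^\eps_H)\Big)^2\,\Big|\,S^1\Big]\to0
\end{equation}
in probability, as $n\to\infty$ and then $\eps\to0$. We may restrict to the event that $S^1/\sqrt n$ stays in a fixed large disk.

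Expanding the square gives four conditional moments for each pair $H,H'$. Split each according to which of its two times comes first, and apply the Markov property at that time. Put $\rho=\max(8,r)$. Lemma \ref{lem:hit} and the local central limit theorem bound all four moments by $CG_\rho(x_H,x_{H'})^2$, provided that $\eps\sqrt n\ge\rho$.

Write $x=x_H/\sqrt n$ and $y=x_{H'}/\sqrt n$. If one of $|x|,|y|,|x-y|$ is less than $\delta$, then $G_\rho\gtrsim\log(1/\delta)$ for large $n$. All holes in $\Hc$ are large for this $\rho$. By Lemmas \ref{lem:attach} and \ref{lem:energy}, these pairs contribute $O(1/\log(1/\delta))$ to the mean of \eqref{eq:L2}.

Now suppose that $|x|,|y|,|x-y|\ge\delta$. Start the rescaled walk from a point $z$ bounded away from $x$. Then the means of both time measures associated with $H$ converge to $\pi q_t(x-z)\,dt$, by Lemma \ref{lem:hit} and the invariance principle respectively. This convergence is locally uniform, and the same holds for $H'$. When the later time is a first hitting time, we must exclude paths that have already hit its target. By one more application of Lemma \ref{lem:hit}, this changes the moment by $O_\delta(1/\ell)$. So all four moments converge, uniformly, to
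\[
\pi^2\iint_{0<s<t<1}\big(q_s(x)+q_s(y)\big)\,q_{t-s}(x-y)\,ds\,dt .
\]
They cancel in the expansion. Since $\#\Hc/(\ell W)$ is tight, letting $\delta\to0$ proves \eqref{eq:L2}.

For fixed $\eps$, \eqref{eq:positions} gives
\[
\frac1{\ell W}\sum_{H\in\Hc}U_H^\eps\to\pi c_\lambda\int_0^1\int_0^1f_\eps(B^2_t-B^1_s)\,ds\,dt
\]
in probability. On the other hand, $(\ell W)^{-1}\sum_HU_H$ is the part of $\Delta_1/W$ coming from diameters at most $\lambda r$. Let $\eps\to0$ and then $\lambda\to\infty$, using Step 1. This gives convergence in probability, and the $L^2$ bound upgrades it to $L^1$. The case of $\Delta_2$ is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fluct}}
Couple the walks so that $S(n\,\cdot)/\sqrt n\to B$ uniformly, almost surely. Let $K=\lceil8\log_2\ell\rceil$, and halve $[0,n]$ repeatedly, $K$ times. After rounding, two halves differ in length by at most one step, which affects none of the estimates above.

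Iterating \eqref{eq:interaction}, we write $N_n(A)$ as the sum of the counts for the $2^K$ final parts, plus $2^k$ interaction terms for each level $k<K$. The final counts are independent. By Corollary \ref{cor:moments}, their centered sum has $L^2$ norm
\[
O(2^{-K/2}n/r^2)=O(W/\ell).
\]
The terms of one level are also independent, and $\ell(2^{-k}n,r)\sim\ell$ uniformly in $k\le K$. By Proposition \ref{prop:interaction}, the centered sum of level $k$ has $L^2$ norm $O(2^{-k/2}W)$.

For a fixed dyadic interval $J\subset[0,1]$, apply Proposition \ref{prop:interaction} to the reversed first half and the second half. By Brownian scaling, the interaction term of $J$, divided by $W$, converges in $L^1$ to $-2\pi c_*\alpha_J$. The bounds on the levels are summable, so \eqref{eq:silt} gives
\[
\frac{N_n(A)-\Eb N_n(A)}{W}\to-2\pi c_*\widetilde\alpha\qquad\text{in }L^1 .
\]
Since $\Eb N_n(A)\sim c_*\ell W$ by \eqref{eq:cstar}, the theorem follows. \qed

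\appendix
\section{Proofs of Lemmas \ref{lem:escape} and \ref{lem:hit}}\label{app:A}
We use the asymptotics of the potential kernel and the local central limit theorem; see \cite{LL10}.

\begin{proof}[Proof of Lemma \ref{lem:escape}]
Fix a site $x\in K$, put $b=2\lambda r+2$, and let $R\ge\max(|z-x|,4b)$. By optional stopping for the potential kernel, the walk from $z$ leaves $D(x,R)$ before hitting $D(x,b)$ with probability
\begin{equation}\label{eq:ruin}
\frac{a+O(1)}{2\log(R/r)} .
\end{equation}
From any site of $D(x,b)$, it hits $K$ before leaving $D(x,2b)$ with probability at least $c_\lambda>0$. Indeed, it may close a circuit around $x$ of diameter less than $\diam K$, or simply hit $x$ if $r$ is bounded. Summing over successive attempts, it leaves $D(x,R)$ before hitting $K$ with probability $O(1/\log(R/r))$. Thus \eqref{eq:ruin} also holds with $K$ in place of $D(x,b)$.

Let $\ell=\ell(t,r)$, which we may assume to be large, and let $R_\pm=\ell^{\pm1}\sqrt t$. If $|z-x|>R_-$, then $a\gtrsim\ell$ and the first claim is trivial. Otherwise, with probability $1-O(\ell^{-2})$, the walk leaves $D(x,R_-)$ before time $t$ and $D(x,R_+)$ after time $t$. Both claims follow, since $2\log(R_\pm/r)=\ell+O(\log\ell)$.
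\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hit}]
Choose $k\asymp d$ sites $x_1,\dots,x_k\in K$ at which one coordinate takes distinct values. Set
\[
h_t(w)=\frac1k\sum_{i\le k}\sum_{j\le t}\Pb^w(S_j=x_i).
\]
The local central limit theorem gives $\sum_{j\le t}\Pb(S_j=z)=\pi^{-1}\log_+(t/(1+|z|^2))+O(1)$. Hence $\pi h_t(w)=\log(t/d^2)+O(1)$ for sites $w\in K$ and $t\ge d^2$. By the strong Markov property,
\[
h_t(0)=\Eb\big[h_{t-T_K}(S_{T_K});\,T_K\le t\big].
\]
When $\ell(n,d)$ is large, this gives $\ell(n,d)\Pb(T_K\le n)\lesssim h_{2n}(0)$, and the first claim follows. The sum of $h_{2n}(0)$ over all translates of $K$ is $2n+1$, which gives \eqref{eq:sausage}. When $\ell(n,d)$ is bounded, the first claim is trivial and \eqref{eq:sausage} follows from Gaussian tail bounds.

For the limit, the same identity yields, for $0<\delta<t$,
\[
\big(\ell(n,d)-C_{t,\delta}\big)\,\Pb(T_K\le(t-\delta)n)\le\pi h_{tn}(0)\le\big(\ell(n,d)+C_t\big)\,\Pb(T_K\le tn).
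\]
Since $h_{tn}(0)\to\int_0^tq_s(x_0)\,ds$, and this limit is continuous in $t$, the claim follows.
\end{proof}

\section{Proof of Lemma \ref{lem:frontier}}\label{app:B}
Take two independent walks from $0$, stopped on leaving $D(0,R)$. By \cite{LP00} and the value of the disconnection exponent \cite{LSW01}, the origin is on the frontier of their union with probability $O(R^{-2/3})$. Let $e_k$ be the corresponding probability for walks of $k$ steps. We first check that
\begin{equation}\label{eq:timearm}
e_k\lesssim(1+k)^{-1/3}.
\end{equation}
Let $R_i=2^{-i}\sqrt k$, up to the first index with $R_i<1$. For either walk, let $\tau^{(i)}$ be the exit time of $D(0,R_i)$, taken to be $0$ at the last index. Call $i\ge1$ \emph{delayed} if $\tau^{(i-1)}-\tau^{(i)}>2^{-i}k$ for one of the walks. Given the walks up to their times $\tau^{(i)}$, this has probability $O(e^{-c2^i})$. If $i$ is the largest delayed index, or $0$ when there is none, then $\tau^{(i)}\le k$ for both walks. So $e_k\lesssim\sum_iR_i^{-2/3}e^{-c2^i}$, which is \eqref{eq:timearm}.

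A frontier site of a path is a frontier site of every subpath containing it. For $0\le i\le j\le t$, apply this to symmetric time windows around $i$ and $j$ with disjoint increments. With $b=\lfloor(j-i)/2\rfloor$, we get
\[
\Pb\big(S_i,S_j\in\fr(S[0,t])\big)\le e_{i\wedge b}\,e_{(t-j)\wedge b}\lesssim(1+i)^{-2/3}+(1+j-i)^{-2/3}+(1+t-j)^{-2/3}.
\]
Summing gives $\|F(S[0,t])\|_2\lesssim t^{2/3}$ for $t\ge1$.

The count $F$ is subadditive under concatenation. An initial segment of $[0,2^p]$ is a union of dyadic intervals, with at most one of each length. Therefore
\[
\|F^*(S[0,2^p])\|_2\lesssim\sum_{i\le p}2^{(p-i)/2}\,2^{2i/3}\lesssim2^{2p/3}.
\]
Finally, cut time into blocks of length $\lceil\rho^2\rceil$. The $j$th block begins before $\tau$ with probability $O(e^{-cj})$, independently of its own increments. Minkowski's inequality completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{B08} C. Bene\v s. Counting planar random walk holes. \emph{Ann. Probab.} 36 (2008).
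\bibitem{VCL16} T. van de Brug, F. Camia and M. Lis. Random walk loop soups and conformal loop ensembles. \emph{Probab. Theory Related Fields} 166 (2016).
\bibitem{DE51} A. Dvoretzky and P. Erd\H os. Some problems on random walk in space. \emph{Proc. Second Berkeley Symposium} (1951).
\bibitem{GLLLS25} Y. Gao, X. Li, R. Liu, X. Liu and D. Shiraishi. Convergence in natural parametrization of random walk frontier. arXiv:2504.13743.
\bibitem{GPS13} C. Garban, G. Pete and O. Schramm. Pivotal, cluster, and interface measures for critical planar percolation. \emph{J. Amer. Math. Soc.} 26 (2013).
\bibitem{G26a} T. Guillaume. The inradius law for the cavities of planar Brownian motion, with applications to the Wiener sausage. arXiv:2606.11248.
\bibitem{G26b} T. Guillaume. Splitting of cavities and outer holes of the planar Wiener sausage. arXiv:2611.14500.
\bibitem{KM10} R. Kiefer and P. M\"orters. The Hausdorff dimension of the double points on the Brownian frontier. \emph{J. Theoret. Probab.} 23 (2010).
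\bibitem{LL10} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{LP00} G. F. Lawler and E. E. Puckette. The intersection exponent for simple random walk. \emph{Combin. Probab. Comput.} 9 (2000).
\bibitem{LR15} G. F. Lawler and M. A. Rezaei. Minkowski content and natural parameterization for the Schramm--Loewner evolution. \emph{Ann. Probab.} 43 (2015).
\bibitem{LSW01} G. F. Lawler, O. Schramm and W. Werner. The dimension of the planar Brownian frontier is $4/3$. \emph{Math. Res. Lett.} 8 (2001).
\bibitem{LG86} J.-F. Le Gall. Propri\'et\'es d'intersection des marches al\'eatoires I. \emph{Comm. Math. Phys.} 104 (1986).
\bibitem{LG91} J.-F. Le Gall. On the connected components of the complement of a two-dimensional Brownian path. In \emph{Random Walks, Brownian Motion, and Interacting Particle Systems}. Birkh\"auser, 1991.
\bibitem{LG92} J.-F. Le Gall. Some properties of planar Brownian motion. \emph{Lecture Notes in Math.} 1527. Springer, 1992.
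\bibitem{M82} B. B. Mandelbrot. \emph{The Fractal Geometry of Nature}. Freeman, 1982.
\bibitem{Mo89} T. S. Mountford. On the asymptotic number of small components created by planar Brownian motion. \emph{Stochastics Stochastics Rep.} 28 (1989).
\bibitem{P92} Ch. Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.
\bibitem{S64} F. Spitzer. Electrostatic capacity, heat flow, and Brownian motion. \emph{Z. Wahrsch. Verw. Gebiete} 3 (1964).
\bibitem{SL26} \emph{Strong laws for the holes of the planar Wiener sausage}. Preprint, arXiv:2612.16369.
\bibitem{W94} W. Werner. Sur la forme des composantes connexes du compl\'ementaire de la courbe brownienne plane. \emph{Probab. Theory Related Fields} 98 (1994).
\bibitem{W08} W. Werner. The conformally invariant measure on self-avoiding loops. \emph{J. Amer. Math. Soc.} 21 (2008).
\bibitem{WCH97} F. van Wijland, S. Caser and H. J. Hilhorst. Statistical properties of the set of sites visited by the two-dimensional random walk. \emph{J. Phys. A} 30 (1997).
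\end{thebibliography}
\end{document}
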